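\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The maximum number of induced $C_k$'s in a planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximum number of induced $k$-cycles in a large planar graph has been known exactly for $k\le 6$. We determine it for every $k\geq 7$ and all sufficiently large $n$, and we describe all extremal graphs. Savery conjectured that a balanced blow-up of the cycle is optimal. We prove this for every even $k$ and disprove it for every odd $k\ge 7$, although the blow-up is always asymptotically optimal.
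\end{abstract}

\section{Introduction}

Counting cycles of a given length in planar graphs is a problem that goes back to Hakimi and Schmeichel \cite{HS}. Write $f(n,C_k)$ for the largest number of $k$-cycles in a planar graph with $n$ vertices, and $f_I(n,C_k)$ for the largest number of induced ones. The value of $f(n,C_k)$ is known exactly for $k\le 5$ \cite{HS,pent}. Following work of Cox and Martin \cite{CM}, Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu \cite{Lv} proved that $f(n,C_{2m})=(1+o(1))(n/m)^m$ for $m\geq 3$. Following work of Heath, Martin and Wells \cite{HMW}, Liu and Wu \cite{LW} recently proved that $f(n,C_{2m+1})=(2m+o(1))(n/m)^m$ for $m\ge 3$.

The induced problem was introduced by Ghosh, Gy\H{o}ri, Janzer, Paulos, Salia and Zamora. They, and independently Savery, solved it for pentagons.

\begin{theorem}[Ghosh et al.\ \cite{G}; Savery \cite{S45}]\label{thm:five}
For all sufficiently large $n$, we have $f_I(n,C_5)=\lfloor (n-4)^2/3\rfloor+2$.
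\end{theorem}

Savery also determined $f_I(n,C_4)$ and $f_I(n,C_6)$ for large $n$ \cite{S45,S6}, and proposed an answer for longer cycles.

\begin{conjecture}[Savery \cite{S45}]\label{conj}
Let $k\ge 6$ and let $n$ be large. Then $f_I(n,C_k)$ is attained by blowing up $\lfloor k/2\rfloor$ pairwise non-adjacent vertices of $C_k$ as evenly as possible.
\end{conjecture}

For even $k$, the conjecture holds asymptotically by \cite{Lv}. For odd $k=2m+1$, the asymptotic question was raised in \cite{G}. The best upper bound stated in the literature appears to be the non-induced one, which is $2m$ times the conjectured value. Wang, Gy\H{o}ri and He \cite{WGH} recently restated the odd case of the conjecture and proved it for graphs with no odd cycle shorter than $k$.

In this paper we extend Theorem \ref{thm:five} to cycles of every greater length. The answer is given by the following function.

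\begin{definition}
For $m\ge3$, with the maxima taken over positive integers $x_1,\dots,x_m$, let
\begin{align*}
h_{2m}(n)&=\max\{x_1x_2\cdots x_m:\ x_1+\dots+x_m=n-m\},\\
h_{2m+1}(n)&=\max\{(x_1x_m-8)\,x_2\cdots x_{m-1}:\ x_1+\dots+x_m=n-m+1\}.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:main}
For every $k\ge 6$ there is an $n_0$ such that $f_I(n,C_k)=h_k(n)$ for all $n\ge n_0$. The extremal graphs are precisely the planar graphs obtained as follows: take an $n$-vertex graph $H_k(s_1,\dots,s_m)$ of Definition \ref{def:H} with $h_k(n)$ induced $k$-cycles, and add any number of edges inside the sets $S_i$.
\end{theorem}

The case $k=6$ is the theorem of \cite{S6}. Note that
\begin{equation}\label{eq:h}
h_{2m+1}(n)=\Big(\frac{n-m+1}{m}\Big)^m+O(n^{m-2}),
\end{equation}
whereas the blow-up of $C_{2m+1}$ has at most $(\frac{n-m-1}{m})^m$ induced $(2m+1)$-cycles. Thus Conjecture~\ref{conj} is true for even $k$. For odd $k$ it is false, and the blow-up falls short by $(2+o(1))(n/m)^{m-1}$.

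The extremal graphs are defined next. In the odd case we add two vertices to the blow-up. They play a role similar to that of the vertex $w_4$ in the extremal graph of \cite{G}.

\begin{definition}\label{def:H}
Let $m=\lfloor k/2\rfloor$ and $s_1,\dots,s_m\ge2$. The graph $H_k(s_1,\dots,s_m)$ has vertices $v_0,\dots,v_m$ and disjoint sets $S_1,\dots,S_m$ with $|S_i|=s_i$. Every vertex of $S_i$ is joined to $v_{i-1}$ and $v_i$.
\begin{itemize}
\item If $k$ is even, identify $v_0$ with $v_m$.
\item If $k$ is odd, add the edge $v_0v_m$. Choose distinct $a,a'\in S_1$ and distinct $b,b'\in S_m$. Add a vertex $y$ joined to $a,v_0,v_m,b$ and a vertex $y'$ joined to $a',v_0,v_m,b'$ (see Figure \ref{fig}).
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\foreach \t in {-1,-0.35,0.35,1}{
 \draw (-4,0)--(-2.5,\t)--(-1,0); \draw (4,0)--(2.5,\t)--(1,0);
 \fill (-2.5,\t) circle (2pt); \fill (2.5,\t) circle (2pt);}
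\draw (-1,0)--(1,0);
\foreach \t in {-1,1}{
 \draw (-2.5,\t)--(2.5,\t); \draw (-1,0)--(0,\t)--(1,0); \fill (0,\t) circle (2pt);}
\foreach \t in {-4,-1,1,4}{\fill (\t,0) circle (2pt);}
\draw[dashed] (-4,0) .. controls (-4.3,2.9) and (4.3,2.9) .. (4,0);
\node[left] at (-4,0) {$v_1$}; \node[right] at (4,0) {$v_{m-1}$};
\node at (-1.05,0.35) {$v_0$}; \node at (1.05,0.35) {$v_m$};
\node[above] at (0,1) {$y$}; \node[below] at (0,-1) {$y'$};
\node[above] at (-2.5,1) {$a$}; \node[below] at (-2.5,-1) {$a'$};
\node[above] at (2.5,1) {$b$}; \node[below] at (2.5,-1) {$b'$};
\node at (-2.5,0) {$S_1$}; \node at (2.5,0) {$S_m$};
\end{tikzpicture}
\caption{The graph $H_{2m+1}(s_1,\dots,s_m)$. The dashed curve stands for $S_2,v_2,\dots,S_{m-1}$.}
\label{fig}
\end{figure}

These graphs are planar. For even $k$ they have $s_1\cdots s_m$ induced $k$-cycles. Let $k$ be odd. An induced cycle of length at least $7$ which avoids $S_2,\dots,S_{m-1}$ consists of two $y$--$y'$ paths of even length, so it is not a $k$-cycle. Every induced $k$-cycle therefore runs from $v_1$ to $v_{m-1}$ through $S_2,\dots,S_{m-1}$, and returns through a vertex of $S_m$, one of the edges $v_0v_m$, $yv_m$, $y'v_m$, $v_0y$, $v_0y'$, and a vertex of $S_1$. The number of these cycles is
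\[
\big(s_1s_m+2(s_m-1)+2(s_1-1)\big)s_2\cdots s_{m-1}=\big((s_1+2)(s_m+2)-8\big)s_2\cdots s_{m-1}.
\]
For either parity and large $n$, the best choice of the $s_i$ gives exactly $h_k(n)$ induced $k$-cycles. The upper bound comes from the following statement.

\begin{proposition}\label{prop:main}
Let $k\ge 6$, let $n$ be sufficiently large, and let $G$ be an $n$-vertex planar graph with $f_I(n,C_k)$ induced $k$-cycles. Then $G$ is obtained from some $H_k(s_1,\dots,s_m)$ by adding edges inside the sets $S_i$, and no added edge lies on an induced $k$-cycle.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:main}, every induced $k$-cycle of an extremal graph is an induced $k$-cycle of the underlying $H_k(s_1,\dots,s_m)$. Conversely, every induced $k$-cycle of $H_k(s_1,\dots,s_m)$ meets each $S_i$ once, so it stays induced when edges are added inside these sets. The theorem now follows from the count above.
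\end{proof}

Section \ref{sec:prelim} collects three facts about planar graphs. In Section \ref{sec:template} we solve a weighted version of the problem and prove stability for it. In Section \ref{sec:rough} we deduce that an extremal graph agrees with a blow-up of $C_k$ on all but $o(n)$ vertices. In Section \ref{sec:fine} we place the remaining vertices and find $y$ and $y'$. Section \ref{sec:finish} contains the final count.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge6$ is fixed, $m=\lfloor k/2\rfloor$ and $N=n/m$. We write $I(G)$ for the number of induced $k$-cycles in $G$. Asymptotic notation refers to an arbitrary sequence of the objects in question, and implicit constants depend only on $k$. A set of vertices is \emph{connected} if it induces a connected graph. The first lemma holds because planar graphs have no $K_{3,3}$ minor.

\begin{lemma}\label{lem:two}
Let $S$ be a set of common neighbours of two vertices $a,b$ in a planar graph. A connected set disjoint from $S\cup\{a,b\}$ has at most two neighbours in $S$.
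\end{lemma}

Part (a) of the next lemma is essentially \cite[Lemma 1]{G}, and observations like (b) are also used there.

\begin{lemma}\label{lem:forest}
Let $G$ be planar, and let $F$ be a bipartite subgraph with parts $X,Y$ and no isolated vertices. Let $u,w$ be vertices outside $F$ whose sets of neighbours in $F$ are $X$ and $Y$, respectively. Suppose that some $u$--$w$ path avoids $F$.
\begin{enumerate}[label=(\alph*)]
\item $F$ is a forest.
\item A connected set disjoint from $V(F)\cup\{u,w\}$ has at most two neighbours in each of $X$ and $Y$. The graphs $G[X]$ and $G[Y]$ have maximum degree at most two.
\item Any $r$ vertices of $F$ span at most $r$ induced cycles of $G$. Any two vertices are joined by $O(1)$ paths of length at most $k$ in $G[V(F)]$.
\item If $k\ge7$, an induced $k$-cycle through $u$ in $G[V(F)\cup\{u,w\}]$ has the form $uxy_1\dots y_{k-3}x'$ with $x,x'\in X$ and all $y_i\in Y$. The edges $xy_1$ and $x'y_{k-3}$ determine it up to $O(1)$ choices.
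\end{enumerate}
\end{lemma}

\begin{proof}
(a) Contract the $u$--$w$ path to an edge. A cycle of length $\ell$ in $F$ would give a bipartite planar graph with $\ell+2$ vertices and $2\ell+1$ edges, contrary to Euler's formula.

(b) A connected set as in the statement, or a vertex of $X$, with three neighbours in $X$ would form a $K_{3,3}$ minor together with $\{u\}$ and $Y\cup\{w\}$. The same applies to $Y$.

(c) Contracting the $u$--$w$ path to a vertex shows that $G[V(F)]$ is outerplanar. Induced cycles of an outerplane graph bound inner faces, which gives the first assertion. No two vertices are joined by three internally disjoint paths of length at least two. So some $2k$ vertices meet the interiors of all their paths of length between $2$ and $k$, and the second assertion follows by induction on the length.

(d) An induced cycle through both $u$ and $w$ in this graph has at most six vertices. This gives the form of the cycle, and the rest follows from (b).
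\end{proof}

The \emph{sides} of a cycle in a plane graph are the two open regions that it bounds.

\begin{lemma}\label{lem:side}
Let $\Gamma$ be a cycle in a plane graph, let $\alpha$ be a path in $\Gamma$ with ends $a\ne b$, and let $K$ be a connected set that meets $\Gamma$ and avoids $\alpha$. On each side of $\Gamma$, at most one common neighbour of $a$ and $b$ lies outside $K$ and has a neighbour in $K$.
\end{lemma}

\begin{proof}
If $z,z'$ are two such vertices then, after swapping them if necessary, the cycle formed by $\alpha$ and $azb$ separates $z'$ from $\Gamma-\alpha$. This is impossible, since $K$ avoids that cycle.
\end{proof}

\section{Finding a heavy path in a template}\label{sec:template}

The idea of replacing large sets of common neighbours by weighted edges is due to Cox and Martin \cite{CM}, and was adapted to odd cycles in \cite{HMW}. Since our cycles are induced, we also record the actual edges, and we retain planarity.

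A \emph{template} is a planar graph whose edges are coloured blue and red. A cycle is \emph{good} if it has $m$ blue edges, $k-2m$ red edges and no red chord. We identify a good cycle with its set of blue edges. A \emph{weighting} gives the blue edges non-negative weights $p_e$ with sum $m$. For a set $S$ of blue edges, let $p(S)$ be the sum and $\pi(S)$ the product of their weights. Put
\[
\Lambda=\sum_{C\text{ good}}\pi(C).
\]
When $\Lambda>0$, a \emph{random good cycle} equals $C$ with probability $\pi(C)/\Lambda$.

For odd $k$ we write a good cycle as $C=v_0v_1\dots v_m$, with blue edges $e_i=v_{i-1}v_i$ and red edge $v_mv_0$. Its \emph{core} is the path $v_1\dots v_{m-1}$, and its \emph{spines} are the blue paths $C-e_1$ and $C-e_m$. For a spine $P$, let $A(P)$ be the set of blue edges $f$ such that $P+f$ is a good cycle. Such an edge joins one end of $P$ to a vertex outside $P$, its \emph{tip}. The only red neighbour of the tip on $P$ is the other end of $P$.

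For $i\in\{1,m\}$, the edges of $A(C-e_i)\setminus\{e_i\}$ are the \emph{substitutes} for $e_i$. Their tips lie outside $C$. Every good cycle that shares exactly $m-1$ blue edges with $C$ arises by a substitution, because for $1<i<m$ the edges of $C-e_i$ already cover $V(C)$ and so determine the red edge.

The aim of this section is the following result.

\begin{proposition}\label{prop:template}
Consider weighted templates with $\Lambda\ge1-o(1)$. If $k$ is even, there is a good cycle all of whose edges have weight $1+o(1)$. If $k$ is odd, there is a spine $P$ such that every edge of $P$ has weight $1+o(1)$ and $p(A(P))=1+o(1)$.
\end{proposition}

\begin{lemma}\label{lem:subst}
Let $k$ be odd and let $C$ be a good cycle.
\begin{enumerate}[label=(\alph*)]
\item The tip of a substitute for $e_1$ is not adjacent to the tip of a substitute for $e_m$.
\item A good cycle $C'$ that uses only edges of $C$ and their substitutes uses at most one substitute.
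\end{enumerate}
\end{lemma}

\begin{proof}
(a) Adjacent tips $y$ and $y'$ would give a subdivision of $K_{3,3}$ with parts $\{v_1,v_m,y'\}$ and $\{v_0,v_{m-1},y\}$.

(b) Suppose that $C'$ uses at least two substitutes. We first show that its red edge joins two tips. This is clear if no tip lies on two blue edges of $C'$. Otherwise, some $y$ is the tip of a substitute for $e_1$ and of a substitute for $e_m$, both in $C'$. Then neither $yv_{m-1}$ nor $yv_1$ is red, so $yv_0$ and $yv_m$ are red, and hence $C'$ avoids $v_0$ and $v_m$. All substitutes in $C'$ now contain $v_1$ or $v_{m-1}$, so their tips have no red neighbours in the core of $C$. Again the red edge joins two tips.

By (a), the two substitutes at the ends of the red edge replace the same edge. If they share a vertex, then $C'$ is a triangle. If not, then $V(C')$ spans more than one red edge. Both are impossible.
\end{proof}

A blue edge \emph{touches} its ends and, if $k$ is odd, also the red neighbours of its ends. For odd $k$ we shall reduce to templates with the following property.
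\begin{equation}\label{eq:P}
\text{No blue edge touches both ends of another blue edge.}\tag{$*$}
\end{equation}
Under \eqref{eq:P}, every substitute for $e_1$ contains $v_1$, since one containing $v_m$ would touch both $v_0$ and $v_1$. Similarly, every substitute for $e_m$ contains $v_{m-1}$.

The next lemma builds a cycle one edge at a time and averages over the starting point. It adapts the method of Pippenger and Golumbic \cite{PG} and of Kr\'al', Norin and Volec \cite{KNV}.

\begin{lemma}\label{lem:route}
Suppose that $\Lambda$ and all weights are positive, and that \eqref{eq:P} holds if $k$ is odd. There are numbers $\sigma(C,f)$, for good cycles $C$ and blue edges $f$, such that a random good cycle $C$ satisfies
\begin{equation}\label{eq:route}
\E\sum_f p_f\,\sigma(C,f)\le -2m\log\Lambda,
\end{equation}
and the following hold. If $f\in C$, then $\sigma(C,f)\ge0$. If $f\notin C$, then $\sigma(C,f)\ge2$, with two exceptions when $k$ is odd:
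\begin{enumerate}[label=(\roman*)]
\item if $f$ is a substitute, then $\sigma(C,f)\ge-1$;
\item if $f$ has no end on $C$ and the set of vertices of $C$ that it touches is $\{v_1,v_m\}$ or $\{v_0,v_{m-1}\}$, then $\sigma(C,f)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{route} is the sequence $g_1,\dots,g_m$ of oriented blue edges met in going once around a good cycle. Each good cycle has $2m$ routes. The \emph{start} of a route is the tail of $g_1$. Given a route and $2\le j\le m$, let $E_j$ be the set of blue edges that occur in position $j$ in some route, of any good cycle, beginning with $g_1,\dots,g_{j-1}$. The orientation of such an edge is forced, as good cycles have no red chords.

Among the ends of $g_1,\dots,g_{j-1}$, an edge of $E_j$ touches exactly the head of $g_{j-1}$ if $j<m$, and exactly this head and the start if $j=m$. Hence $E_2,\dots,E_m$ are pairwise disjoint. Say that the route \emph{misses} the blue edges outside these sets. Let $\sigma(C,f)+2$ be the number of routes of $C$ that miss $f$.

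Choose an oriented edge $g_1$ with probability $p_{g_1}/2m$. If it begins some route, choose each subsequent $g_j$ from $E_j$ with probability proportional to its weight. A given route of $C$ is produced with probability $\pi(C)/(2m\prod_j p(E_j))$, and these probabilities sum to at most $1$. So a uniformly chosen route of a random good cycle satisfies $\Lambda\,\E\prod_jp(E_j)^{-1}\le1$. By Jensen's inequality and $\log x\le x-1$,
\[
\log\Lambda\le \E\sum_{j=2}^m\big(p(E_j)-1\big)=1-\frac1{2m}\,\E\sum_fp_f\big(\sigma(C,f)+2\big).
\]
This is \eqref{eq:route}.

An edge of $C$ is missed by the two routes that begin with it. The set $E_m$ consists of $g_m$ and its substitutes, if any. A substitute for $e_1$ contains $v_1$, so it is missed by the route starting from $v_1$ towards $v_0$. With the symmetric statement, this gives (i).

Let $f$ be any other blue edge, and let $M$ be the set of vertices of $C$ that it touches. A route misses $f$ if its start is in $M$, and also if none of its first $m-2$ heads is in $M$. In particular, if at most one head in a given direction lies in $M$, then at least two routes in that direction miss $f$. For even $k$, the first criterion gives four routes when $|M|\ge2$, and the second gives four when $|M|\le1$.

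For odd $k$, each core vertex is the start of two routes, and each of $v_0,v_m$ is the start of one. The heads are $v_1,\dots,v_m$ in the forward direction and $v_0,\dots,v_{m-1}$ in the backward direction. So we get four routes unless, up to symmetry, $M=\{v_j,v_m\}$ with $1\le j<m$. In that case $f$ is missed by the three routes starting in $M$. If $j\ge2$, it is also missed by the backward route starting at $v_{j-1}$. If $j=1$, then $v_m\notin f$ because $v_0\notin M$, and $v_1\notin f$ because $f$ is not a substitute. This is case (ii).
\end{proof}

For odd $k$ the substitutes have the wrong sign in \eqref{eq:route}. We overcome this with the second derivative at a local maximum.

\begin{lemma}\label{lem:gap}
Let $k$ be odd. There is an $\varepsilon>0$ with the following property. Suppose that a positive weighting is a local maximum of $\Lambda$, that $\Lambda\ge1-\varepsilon$, and that any two blue edges lie in a common good cycle. Then there are only $m$ blue edges.
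\end{lemma}

\begin{proof}
The last hypothesis implies \eqref{eq:P}, because $m\ge3$. All partial derivatives of $\Lambda$ are equal, and by homogeneity they equal $\Lambda$. Thus a random good cycle contains $e$ with probability $p_e$. In particular, $p_e\le1$.

Let $K=v_1\dots v_{m-1}$ be a core. Let $X$ and $Y$ be the sets of vertices $a$ and $d$, respectively, that occur in good cycles $aKd$. By \eqref{eq:P}, there is no red edge inside $X$ or inside $Y$. Every vertex of $X$ has a red neighbour in $Y$, so $X\cap Y=\emptyset$. Hence the blue edges of the cycles $aKd$ form a tree $\mathcal T_K$ with leaf set $X\cup Y$. The red edges spanned by $V(\mathcal T_K)$ are exactly the edges $ad$ of these cycles, and they form a forest by Lemma \ref{lem:forest}(a).

Call the blue edges outside $\mathcal T_K$ \emph{outer}, and let $\omega(K)$ be their total weight. Given $C=aKd$, call a pendant edge of $\mathcal T_K$ \emph{distant} if it is neither in $C$ nor a substitute for an edge of $C$. Let $z(C)$ be the total weight of the distant edges.

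\begin{claim}\label{cl:one}
A good cycle with no outer edge has core $K$. A good cycle with exactly one outer edge has a red edge $ad$ with $a\in X$ and $d\in Y$, and it contains $av_1$, $v_{m-1}d$ and an edge that is distant for $aKd$.
\end{claim}

\begin{proof}
We first note that if $m=3$, no outer edge contains a leaf. Such an edge would touch a vertex of $X$ and a vertex of $Y$. By \eqref{eq:P} it would touch neither $v_1$ nor $v_2$, so it could not lie in a good cycle with $v_1v_2$.

Let $C'$ have at most one outer edge. Suppose that it has a vertex outside $\mathcal T_K$. Then its other vertices form a spine in $\mathcal T_K$, which must be of the form $aK$ or $Kd$ (for $m=3$, use the note above). So the outer edge is a substitute in a cycle with core $K$. By \eqref{eq:P} the substitution preserves the core, a contradiction. Hence $V(C')\subseteq V(\mathcal T_K)$, and the red edge of $C'$ is some $ad$. If there is no outer edge, then $C'=aKd$.

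Otherwise $C'$ contains a third leaf $b$, since distinct good cycles on the same vertex set cannot share $m-1$ blue edges. The two edges of $C'$ at $b$ are the outer edge and the pendant edge at $b$. The latter is distant, because $b$ has no red edge to $a$ or $d$. Finally, the outer edge is not $ab$. Indeed, if it were, then $b\in X$ would give $C'=abKd$, which is too long, and $b\in Y$ would give $C'=abv_{m-1}d$ and $m=3$. Similarly, it is not $db$. So $C'$ contains $av_1$ and $v_{m-1}d$.
\end{proof}

\begin{claim}\label{cl:two}
Every good cycle $C$ with core $K$ satisfies $\sum_fp_f\sigma(C,f)\ge\omega(K)+2z(C)-1$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:route}, distant edges have $\sigma\ge2$ and outer edges have $\sigma\ge1$. An outer edge containing the tip of a substitute for $e_1$ touches $v_m$, and by \eqref{eq:P} it does not touch $v_1$. So it has $\sigma\ge2$, and the same holds with $e_m$ in place of $e_1$.

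The tips of the substitutes are pairwise non-adjacent. For two substitutes for $e_1$, a red edge between the tips would make one touch both ends of the other, and $e_m$ would touch both ends of a blue edge between the tips. The case of $e_m$ is symmetric, and the mixed case is Lemma \ref{lem:subst}(a). Consequently, a good cycle $C'$ with $t$ substitutes has $t$ further edges at their tips. At most one of these is red, and the others are outer. Thus $\sum_{f\in C'}\sigma(C,f)$ is at least the number of outer edges of $C'$, plus twice the number of its distant edges, minus one. Now take the expectation over a random good cycle $C'$.
\end{proof}

Let $\zeta(K)$ be the expectation of $z(C)$ given that $C$ has core $K$. By \eqref{eq:route} and Claim \ref{cl:two}, we can fix $K$ so that $\omega=\omega(K)$ and $\zeta=\zeta(K)$ satisfy
\begin{equation}\label{eq:a}
\omega+2\zeta\le1-2m\log\Lambda.
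\end{equation}
If $\omega=0$, then all good cycles have core $K$. As any two blue edges lie in one of them, $|X|=|Y|=1$ and we are done. So assume that $\omega>0$. Let $\xi$ be the number of outer edges in a random good cycle. Then $\E\xi=\omega$, and we write $\PP(\xi=1)=\theta\omega$ with $0\le\theta\le1$.

Multiply the outer weights by $1+t(1-\omega/m)$ and the other weights by $1-t\omega/m$. This preserves the total weight. The coefficient of $t^2$ in the new value of $\Lambda$ is $\frac{\Lambda}{2}(\operatorname{Var}\xi-\omega(1-\omega/m))$, and it cannot be positive. Hence $\omega-\theta\omega\le\E[\xi(\xi-1)]\le(1-1/m)\omega^2$, that is,
\begin{equation}\label{eq:b}
\theta\ge1-\omega+\omega/m.
\end{equation}

Put $L=\sum p_{av_1}p_{v_{m-1}d}$, summed over the good cycles $aKd$. For an outer edge $f$, the graph $\mathcal T_K+f$ has at most one $a$--$d$ path through $f$. As all weights are at most $1$, Claim \ref{cl:one} gives
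\begin{equation}\label{eq:c}
\Lambda\theta\omega\le\omega\sum p_{av_1}p_{v_{m-1}d}\,z(aKd)=\omega L\zeta.
\end{equation}
A good cycle contains at most four pendant edges of $\mathcal T_K$, and exactly two if $\xi=0$. So the pendant edges have total weight at most $2+2\PP(\xi\ge1)\le2+\omega+\theta\omega$. Let $q\le 1$ be the largest of their weights. Root each component of the red forest, taking the corresponding leaf as one of the roots. Charging each term of $L$ to the child vertex, we get
\begin{equation}\label{eq:d}
L\le q(2+\omega+\theta\omega-q)\le1+\omega+\theta\omega.
\end{equation}

If the lemma fails for every $\varepsilon$, we may pass to a limit in \eqref{eq:a}--\eqref{eq:d}. We obtain $\omega,\theta\in[0,1]$ satisfying \eqref{eq:b} and $2\theta\le(1+\omega+\theta\omega)(1-\omega)$. The latter says that $\theta(2-\omega+\omega^2)\le1-\omega^2$. But \eqref{eq:b} gives
\[
\theta(2-\omega+\omega^2)-(1-\omega^2)\ge(1-\omega)^3+\frac\omega m(2-\omega+\omega^2)>0,
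\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:template}]
Let $k$ be even, and delete the edges of weight zero. By Lemma~\ref{lem:route}, some good cycle $C$ has $p(C)=m-o(1)$. All other good cycles together contribute $o(1)$ to $\Lambda$. So $\pi(C)\ge1-o(1)$, and the AM--GM inequality forces each weight on $C$ to be $1+o(1)$.

Let $k$ be odd, and put $\mu=\max_P\pi(P)p(A(P))$, the maximum being over all spines. By AM--GM again, it suffices to prove that $\mu\ge1-o(1)$.

Take any weighting and any $\lambda$ with $1-\varepsilon\le\lambda<\Lambda$. Consider the connected component of this weighting in the set of weightings with $\Lambda\ge\lambda$. As is usual for Lagrangians (see \cite{FR}), choose a maximiser of $\Lambda$ on this component with minimal support, and delete the blue edges of weight zero. The maximiser is a local maximum. Any two remaining blue edges lie in a common good cycle, for otherwise $\Lambda$ is linear as we move weight between them, and the support can be reduced. By Lemma \ref{lem:gap}, the maximiser is supported on one good cycle, and so it has $\Lambda=\mu=1$. In particular, $\Lambda\le1$ for every weighting of every template.

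Suppose that $\mu\le1-\eta$ along a subsequence, where we may take the constant $\eta>0$ as small as we wish. By the previous paragraph and the continuity of $\mu$, there are weightings with $\Lambda=1-o(1)$ and $\mu=1-\eta$. As long as some blue edge $e$ has $\partial\Lambda/\partial p_e<0.9$, lower its weight continuously to zero and delete it. When a total weight $\beta$ has been removed,
\[
1-o(1)-0.9\beta\le\Lambda\le(1-\beta/m)^m\le1-\beta+\beta^2/2.
\]
So $\beta$ never reaches $0.1$, and therefore $\beta=o(1)$. At the end, $\Lambda=1-o(1)$, $\mu=1-\eta-o(1)$, and all partial derivatives are at least $0.9$.

Let $P=u_1\dots u_m$ attain $\mu$, let $A=A(P)$, and let $W$ be the set of blue edges outside $P\cup A$. The weights on $P$, and $p(A)$, are $1+O(\sqrt\eta)$, while $p(W)=O(\eta)$. Also $W\ne\emptyset$, since $\mu<\Lambda$. Fix $g\in W$, and consider a good cycle $C'$ whose only edge in $W$ is $g$. It contains an edge of $A$, as $g\notin A$.

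Suppose that $C'$ contains at least two edges of $A$. As $V(C')$ spans just one red edge, they are at the same end of $P$, say they are $u_1y$ and $u_1y'$, and $C'$ avoids $u_m$. If $m\ge4$, then $C'$ must contain the path $u_2\dots u_{m-1}$, so $V(C')=\{y,y',u_1,\dots,u_{m-1}\}$. Its red edge can then only be $yy'$, which closes a triangle. Hence $m=3$.

Suppose instead that $C'$ contains just one edge $f$ of $A$. Then $g$ is a substitute for an edge of $P$ in $P+f$, and we call $f$ a \emph{partner} of $g$. Let $y$ and $z$ be the tips of $f$ and $g$. The vertex $z$ is joined to $y$ and to an interior vertex of $P$; one of these two edges is $g$ and the other is red. We claim that the partner is unique. Let a second one give vertices $\tilde y\ne y$ and $\tilde z$. If $\tilde z=z$, then $u_1,u_m,z$ form a $K_{3,3}$ minor with $y$, $\tilde y$ and the interior of $P$. If $\tilde z\ne z$, then $g=z\tilde z$, so $y=\tilde z$ has a red edge to the interior of $P$. Neither is possible.

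Let $q$ be the weight of the partner of $g$, or $0$ if there is none. Adding up the two cases,
\[
0.9\le\frac{\partial\Lambda}{\partial p_g}\le q+\frac{1-q^2}2+O(\sqrt\eta)=1-\frac{(1-q)^2}{2}+O(\sqrt\eta).
\]
For small $\eta$ this gives $q>0.54>p(A)/2$. So all edges of $W$ have the same partner $f$, and every blue edge is an edge of $C=P+f$ or a substitute. Let $K$ be the core of $C$, and let $t_1,t_m$ be the total weights of the substitutes for $e_1,e_m$. By Lemma \ref{lem:subst}(b) and AM--GM,
\[
\Lambda=\pi(K)\big((p_{e_1}+t_1)(p_{e_m}+t_m)-t_1t_m\big)\le1-\pi(K)t_1t_m.
\]
Hence $\min\{t_1,t_m\}=o(1)$. One of the spines of $C$ now shows that $\mu\ge\Lambda-o(1)$, a contradiction.
\end{proof}

\section{The rough structure of extremal graphs}\label{sec:rough}

From now on, $G$ is an $n$-vertex plane graph with $I(G)=f_I(n,C_k)\ge h_k(n)$, and $n\to\infty$.

\begin{lemma}\label{lem:frame}
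There are vertices $v_0,\dots,v_m$ of $G$, called \emph{hubs}, with the following properties. They are distinct, except that $v_0=v_m$ if $k$ is even. They span no edge if $k$ is even, and only the edge $v_0v_m$ if $k$ is odd. For $1\le i\le m$, the set $S_i$ of vertices whose neighbours among the hubs are exactly $v_{i-1}$ and $v_i$ has size $(1+o(1))N$.
\end{lemma}

To prove this, we first turn $G$ into a template. We count by means of a vertex ordering, as in the theory of generalised colouring numbers \cite{KY}. Order $V(G)$ so that every vertex has at most five higher neighbours. Say that $v$ \emph{reaches} $w$ if there is an increasing path of length $0$, $1$ or $2$ from $v$ to $w$. Every vertex reaches at most $31$ vertices. Let $B_0$ be the set of vertices that are reached by at least $\sqrt n$ vertices. Then $|B_0|\le31\sqrt n$, and all other vertices have degree at most $\sqrt n+5$.

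Given $B_i$, take a maximal family of disjoint connected sets in $G-B_i$, each having at most three vertices and at least three neighbours in $B_i$. Add their vertices to $B_i$ to form $B_{i+1}$. Contracting these sets and applying Euler's formula for bipartite graphs shows that there are at most $2|B_i|$ of them, so $|B_{i+1}|\le7|B_i|$. By averaging, there is an $i<\frac14\log_7n$ such that only $O(n/\log n)$ vertices reach $R=B_{i+1}\setminus B_i$. Put $B=B_i$. Then $|B|=O(n^{3/4})$, and
\begin{equation}\label{eq:closed}
\text{a connected set of at most three vertices outside $B\cup R$ has at most two neighbours in $B$.}
\end{equation}

A \emph{unit} is an induced path of length $2$ or $3$ with its ends in $B$ and its interior outside $B\cup R$. Its \emph{type} consists of its length and its pair of ends. By \eqref{eq:closed}, units of different types have disjoint interiors. The number of units of a given type is at most the number of vertices in their interiors. For length $3$, this follows from Euler's formula applied to the bipartite union of these units.

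\begin{lemma}\label{lem:typical}
Let $\mathcal E$ be a set of $o(n)$ vertices. Call a unit \emph{typical} if it has an interior vertex outside $\mathcal E$.
\begin{enumerate}[label=(\alph*)]
\item All but $o(n^m)$ induced $k$-cycles contain $m$ edge-disjoint typical units.
\item Uniformly over all paths $z_1zz_2$, all but $o(n^{m-1})$ induced $k$-cycles through $z_1zz_2$ contain $m-1$ edge-disjoint typical units.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $\mathcal E$ the set $B$ and all vertices that reach $R$. In (a), let $Q$ be the cycle and let $r=m$. In (b), let $Q$ be the path obtained by deleting $z$ from the cycle and let $r=m-1$. In both cases $Q$ has at most $2r+1$ edges.

A \emph{valley} is a vertex of $Q$ with two higher neighbours on $Q$. Its \emph{segment} is obtained by climbing along $Q$ in both directions as far as possible. The segments are edge-disjoint and have length at least $2$, so there are at most $r$ valleys. Every vertex of $Q$ lies on an increasing subpath starting at a valley or at an end of $Q$. So the valleys determine $Q$ up to $O(1)$ choices. With $o(n^r)$ exceptions, there are therefore exactly $r$ valleys, none of them in $\mathcal E$.

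In that case each segment has length at most $3$, and its valley reaches all its vertices. Each end of a segment is also reached by another valley or by an end of $Q$. If this end is outside $B_0$, then the other valleys leave only $O(\sqrt n)$ choices for the valley of the segment. Hence, with $O(n^{r-1/2})$ further exceptions, all segments have their ends in $B$. They avoid $R$, so each contains a unit with the valley in its interior.
\end{proof}

We define a template as follows. Start with $G[B]$, coloured red. For each type of length $2$, join its ends by a blue edge. For each type of length $3$, join its ends by a path consisting of a blue edge and a red edge, through a new \emph{auxiliary} vertex. Choosing one unit of each type shows that $G$ contains a subdivision of this graph, so it is planar. The weight of a blue edge is the number of units of its type divided by $N$. These weights sum to at most $m$, and we put any remaining weight on a new isolated blue edge.

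By Lemma \ref{lem:typical}(a), we have $I(G)\le(\Lambda+o(1))N^m$. So $\Lambda\ge1-o(1)$, and Proposition \ref{prop:template} applies. For even $k$, together with \eqref{eq:closed}, it proves Lemma \ref{lem:frame}.

For the rest of this section let $k$ be odd, and let $P=u_1\dots u_m$ be the spine given by Proposition~\ref{prop:template}. If $P$ contains an auxiliary vertex, then it lies in just one good cycle, and we replace it by the other spine of that cycle. So $U=V(P)$ is an independent subset of $B$. Write $u=u_1$ and $w=u_m$.

For $1\le i<m$, let $D_i$ be the set of vertices whose neighbours in $U$ are exactly $u_i$ and $u_{i+1}$. Let $F$ be the graph formed by the edges $xy$ such that the only neighbour of $x$ in $U$ is $u$, and the only neighbour of $y$ in $U$ is $w$. Let $X$ and $Y$ be its parts; Lemma \ref{lem:forest} applies to $F$. Let $W$ be the set of vertices outside $U$, $F$ and the sets $D_i$.

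The units belonging to edges of $A(P)$ have the form $uxyw$, or $uxy$ with $y\in B$, or $xyw$ with $x\in B$. In each case $xy$ is an edge of $F$, and different units give different edges. It follows that $e(F)$ and all $|D_i|$ are $(1+o(1))N$, and that $|W|=o(n)$.

A \emph{centre} is a vertex $c\in B\cap V(F)$ that is an end of at least three of these units. Let $p_cN$ be their number, and let $p^*$ be the largest $p_c$, or $0$ if there is no centre. We have $\sum_cp_c\le1+o(1)$. The \emph{main} units are the units of the edges of $P$, the units $uxyw$, and the above units ending at centres. Since $|B|=o(n)$, their interiors cover all but $o(n)$ vertices. Taking $\mathcal E$ to be the set of uncovered vertices makes every typical unit main.

A \emph{detour} from a centre $y\in Y$ is an induced path $yabu_{m-1}$ such that $a$ and $b$ lie outside $U$ and have no neighbours among $u_1,\dots,u_{m-2}$. If $m=3$, a \emph{bridge} between centres $y,y'\in Y$ is an induced path $yaby'$ with the same condition on $a$ and $b$. Detours and bridges for centres in $X$ are defined by reversing $P$.

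Let $K_i$ be the component of $G-(D_i\cup\{u_i,u_{i+1}\})$ that contains $F$. It contains every vertex outside $W\cup D_i\cup\{u_i,u_{i+1}\}$. By Lemma \ref{lem:two}, it has at most two neighbours in $D_i$.

\begin{lemma}\label{lem:detour}
There are at most $|W|+2$ detours in total. If $m=3$, there are at most $|W|+2$ bridges between any two centres.
\end{lemma}

\begin{proof}
Let $Q$ be a path $u_1d_1u_2\dots d_{m-1}u_m$, where $d_i\in D_i$ has no neighbour in $K_i$. For each centre $c$, choose one of its units whose interior vertex is adjacent to no other centre. This is possible by Lemma \ref{lem:two}: if $c\in Y$, say, then all other centres are joined to $w$ by paths avoiding the units of $c$. Extend the chosen unit to a $u$--$w$ path $Q_c$ of length $3$. The paths $Q$ and $Q_c$ are internally disjoint, and they divide the plane into regions.

Consider a detour $yabu_{m-1}$ with $y\in Y$. We have $a\in K_{m-1}$, so $b\ne d_{m-1}$. Hence $b$ lies in one of the two regions bordering $Q$. Call this region $\Omega$, and let $Q\cup Q_c$ be its boundary. By the choice of $Q_c$, either $y=c$ and $a\in\Omega$, or $a=c$. Both cases force $c\in Y$. By symmetry, no detour from a centre in $X$ is assigned to $\Omega$ in this way.

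A detour with $a=c$ is determined by $b$, since $Q_y$ must be the path next to $Q_c$ on the other side. This vertex $b$ is adjacent to $c$ and $u_{m-1}$, so it lies on no detour starting at $c$. The middle edges of the detours starting at $c$ and passing through $\Omega$ form a forest, by Lemma \ref{lem:forest}(a).

Among the vertices of $\Omega$ used by these two kinds of detours, those outside $W$ are vertices $b\in D_{m-1}$ and vertices $a\in Y$. By Lemma \ref{lem:side} there is at most one of each. For the former take $\alpha=u_{m-1}d_{m-1}w$ and $K=K_{m-1}$, and for the latter take $\alpha=cw$ and $K=X\cup\{u\}$. The latter can occur only if the forest is non-empty, and then the forest has fewer edges than vertices. So $\Omega$ accounts for at most $|W\cap\Omega|+1$ detours. Adding over the two regions proves the first assertion.

Let $m=3$ and let $y,y'\in Y$ be centres. The middle edge of a bridge between them lies on one side of $Q_y\cup Q_{y'}$, and the middle edges on each side form a forest. Its vertices outside $W$ belong to $Y\cup D_2$. Apply Lemma \ref{lem:side} with $K=X\cup D_1\cup\{u_1,u_2\}$, and with $\alpha=yw$ or $\alpha=y'w$. It shows that each side has at most two such vertices, and the second assertion follows.
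\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frame} for odd $k$]
Call an induced $k$-cycle \emph{ordinary} if it consists of $U$, one vertex of each $D_i$ and an edge of $F$. Since $F$ is a forest, the number of ordinary cycles is at most
\[
e(F)\prod_{i}|D_i|\le\Big(\frac{n-m-1-|W|}m\Big)^m.
\]

\begin{claim}
All but $o((|W|+1)n^{m-1})$ induced $k$-cycles are ordinary or contain $m-1$ edge-disjoint main units.
\end{claim}

\begin{proof}
Let $W^+$ consist of $W$ and, for each $i$, the neighbours of $K_i$ in $D_i$. By Lemmas \ref{lem:two} and~\ref{lem:forest}(b), a vertex of $W^+$ has $O(1)$ neighbours outside $W^+$. For a cycle meeting $W^+$, let $z$ be its lowest vertex in $W^+$. There are $O(|W|+1)$ possibilities for $z$ and its two neighbours on the cycle, so Lemma \ref{lem:typical}(b) deals with these cycles.

Suppose that an induced $k$-cycle avoids $W^+$ and meets $D_i$. It does not lie inside $D_i$, as that would give a $K_5$ minor. So it contains $u_i$ or $u_{i+1}$. Being induced, it then contains both, and just one vertex of $D_i$. The rest of the cycle must pass through $F$ and all the other sets $D_j$, so the cycle is ordinary.

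The remaining cycles lie in $V(F)\cup\{u,w\}$. By Lemma \ref{lem:forest}(c,d) there are $O(n^2)$ of them, which is enough for $m\ge4$. Let $m=3$. Only $O(n)$ of them avoid both $u$ and $w$, so by symmetry consider a cycle $uxy_1\dots y_4x'$. There are $O(n^{3/2})$ of these with $y_1\notin B$: choose $x'y_4$, then $y_3,y_2,y_1$, and then $x$. The same holds for $y_4$. Moreover, all but $o(n)$ edges of $F$ come from main units. So, with $o(n^2)$ exceptions, both $uxy_1$ and $ux'y_4$ are main units.
\end{proof}

Let $C$ be an induced $k$-cycle with $m-1$ edge-disjoint main units. If $C$ contains $U$, then $U$ cuts it into $m$ paths. The units account for $m-1$ of these paths and determine the ends and the length of the last one, so $C$ is ordinary.

Assume that $C$ does not contain $U$. It has at most one unit for each edge of $P$, and not all of these occur. So some of its units belong to $A(P)$. If $u,w\in V(C)$, then only one does, since two would extend to a $6$-cycle. But then the other $m-2$ units cover $u_2,\dots,u_{m-1}$, contrary to our assumption. So by symmetry $w\notin V(C)$, and $C$ has one or two units from $u$ to centres in $Y$.

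If there is one, then $C$ consists of that unit, a path from $u_1$ to $u_{m-1}$ through $D_1,\dots,D_{m-2}$, and a detour. If there are two, then the other $m-3$ units form a path from $u_2$ to $u_{m-1}$. For $m\ge4$, the two centres would be joined to the ends of this path by two paths of total length $3$. This is impossible, as centres are not adjacent to $u_2$ or $u_{m-1}$. So $m=3$, and $C$ consists of the two units and a bridge.

The sum of $p_cp_{c'}$ over unordered pairs of centres is at most $(1-(p^*)^2)/2+o(1)$. By Lemma~\ref{lem:detour},
\[
I(G)\le\Big(\frac{n-m-1-|W|}m\Big)^m+\Big(p^*+\frac{1-(p^*)^2}2+o(1)\Big)(|W|+2)N^{m-1}.
\]
By \eqref{eq:h}, $h_k(n)$ exceeds the first term by $(1+o(1))(|W|+2)N^{m-1}$. Hence $(1-p^*)^2=o(1)$. By symmetry we may assume that $p^*$ is attained by a centre in $Y$. Take this centre as $v_0$, and put $v_i=u_i$ for $1\le i\le m$. By \eqref{eq:closed}, these hubs have the required properties.
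\end{proof}

\section{The fine structure of extremal graphs}\label{sec:fine}

Fix hubs and sets $S_i$ as in Lemma \ref{lem:frame}, and put $s_i=|S_i|$. From now on, $K_i$ denotes the component of $G-(S_i\cup\{v_{i-1},v_i\})$ that contains the other hubs and the other sets $S_j$.

The paths $v_{i-1}sv_i$ with $s\in S_i$ divide the plane into $s_i$ regions, one of which contains $K_i$. In analogy with the empty $K_{2,7}$'s of \cite{G}, call $s\in S_i$ \emph{deep} if the $k$ nearest regions on each side of it contain no vertices. All but $o(n)$ vertices of $G$ are deep. A $k$-cycle through a deep vertex $s\in S_i$ must contain $v_{i-1}$ or $v_i$. If it is induced, it therefore contains the path $v_{i-1}sv_i$ and no other vertex of $S_i$.

For odd $k$, let $F_1$ be the graph formed by the edges $xy$ such that, among $v_1,\dots,v_m$, the vertex $x$ is adjacent only to $v_1$ and the vertex $y$ only to $v_m$. It contains the star between $v_0$ and $S_1$. Put
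\[
T_1=V(F_1)\setminus(S_1\cup\{v_0\}),\qquad t_1=e(F_1)-s_1.
\]
By Lemma \ref{lem:forest}(a), we have $t_1\le|T_1|$, with equality only if $F_1$ is a tree. Define $F_m$, $T_m$ and $t_m$ by reversing the order of the hubs, and put $T=T_1\cup T_m$. For even $k$, put $T=\emptyset$. Note that $|T|=o(n)$.

An induced $k$-cycle is \emph{standard} if it contains a path $v_{i-1}sv_i$ with $s\in S_i$ for at least $m-1$ values of $i$. A standard cycle either does so for all $i$, or is completed by one of the $t_1$ edges of $F_1-v_0$ or one of the $t_m$ edges of $F_m-v_m$.

\begin{lemma}\label{lem:all}
Every vertex of $G$ is a hub or lies in $S_1\cup\dots\cup S_m\cup T$.
\end{lemma}

\begin{proof}
Otherwise, some remaining vertex $z$ has at most five neighbours among the remaining vertices. By Lemmas \ref{lem:two} and \ref{lem:forest}(b), it has degree $O(1)$. It lies on no standard cycle, and so on no induced $k$-cycle with $m-1$ deep vertices. Apply Lemma \ref{lem:typical}(b) with $\mathcal E$ the set of vertices that are not deep. It shows that $z$ lies on $o(n^{m-1})$ induced $k$-cycles.

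Delete $z$. Take two consecutive deep vertices of $S_1$, and delete the edge between them if there is one; it lies on no induced $k$-cycle. Insert a new common neighbour of $v_0$ and $v_1$ between them. This creates at least $(1-o(1))N^{m-1}$ induced $k$-cycles, contradicting the extremality of $G$.
\end{proof}

The definitions of $F_1$ and $F_m$ show that $T\subseteq K_i$ for every $i$. So the region containing $K_i$ is the only non-empty one. Consequently, $S_i$ has a linear order in which only consecutive vertices can be adjacent, and only the first and last vertices can have neighbours in $K_i$. All but $O(1)$ vertices of $S_i$ are deep.

\begin{lemma}\label{lem:nonstandard}
Put $\tau=|T|+1$. A non-standard induced $k$-cycle has at most $m-2$ deep vertices. The number of such cycles with exactly $j$ deep vertices is $O(\tau^{m-1-j}n^j)$.
\end{lemma}

\begin{proof}
The first assertion is clear, and so is the second for even $k$. Let $k$ be odd. Put $G_1=G[V(F_1)\cup\{v_1,v_m\}]$, and define $G_m$ symmetrically. A deep vertex lies on at most one edge of $F_1$, and $F_1$ has $O(\tau)$ other vertices and edges. So, by Lemma \ref{lem:forest}(c,d), the graph $G_1$ has $O(\tau^{2-j}n^j)$ induced $k$-cycles with $j\le2$ deep vertices, and none with more. The same holds for $G_m$.

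The graph $G-V(G_1)$ is connected. By Lemma \ref{lem:forest}(b), it has at most four neighbours in $F_1$, which we call \emph{boundary} vertices. Let $Z$ consist of the hubs, the vertices of the sets $S_i$ that are not deep, and the following vertices of $F_1$ together with their analogues in $F_m$:
\begin{itemize}
\item those on paths of length at most $k$ in $G[V(F_1)]$ between boundary vertices;
\item those within distance $k$ of a boundary vertex in the subgraph of $G$ induced by one part of $F_1$.
\end{itemize}
By Lemma \ref{lem:forest}(b,c), we have $|Z|=O(1)$.

Let $C$ be an induced $k$-cycle contained in neither $G_1$ nor $G_m$, and let $z\in T_1\setminus Z$ be a vertex of $C$. Then $C$ contains $v_1$ or $v_m$, as otherwise $z$ would lie on a short path between boundary vertices. Suppose that $z$ is in the part of $F_1$ adjacent to $v_1$. If $v_1\notin V(C)$, take the maximal subpath of $C$ through $z$ within this part. It has no boundary vertex. So at both ends $C$ continues into the other part of $F_1$ and then to $v_m$, which puts $C$ inside $G_1$. Hence $v_1\in V(C)$, and the neighbours of $z$ on $C$ are $v_1$ and a vertex of the other part of $F_1$. The corresponding statements hold for the other part and for $F_m$.

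Thus every vertex of $C-Z$ is next to a hub on $C$. Each component of $C-Z$ is therefore a deep vertex, a vertex of $T$, or an edge of $G[T]$. The number of cycles with $j$ deep vertices and at most $m-1$ components is $O(\tau^{m-1-j}n^j)$.

Suppose that there are $m$ components. Choose a vertex in each, and replace it and its two edges on $C$ by a blue edge. Add all hubs and all the blue edges $v_{i-1}v_i$, and colour red the edges of $G$ between the vertices now present. This is a template, because $G$ contains a subdivision of it. In it, $C$ becomes a good cycle. The deep vertices give edges of the good cycle $v_0\dots v_m$, and the vertices of $T$ give substitutes. By Lemma \ref{lem:subst}(b), $C$ has at least $m-1$ deep vertices, so it is standard.
\end{proof}

Fix a cycle $\Gamma$ consisting of the hubs and one deep vertex from each $S_i$. By Lemma \ref{lem:side},
\begin{equation}\label{eq:oneside}
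\text{on each side of $\Gamma$, at most one vertex of $S_i$ has a neighbour in $K_i$.}
\end{equation}

\begin{lemma}\label{lem:yy}
Let $k$ be odd. Then $T_1\cap T_m$ consists of two vertices $y,y'$ on opposite sides of $\Gamma$. Each is adjacent to $v_0$, to $v_m$, to exactly one vertex of $S_1$ and to exactly one vertex of $S_m$. Every vertex of $L_1=T_1\setminus\{y,y'\}$ is adjacent to $v_1$, to no other hub, and to whichever of $y,y'$ is on its side of $\Gamma$. The same holds for $L_m=T_m\setminus\{y,y'\}$ with $v_{m-1}$ in place of $v_1$. Finally, $t_1=|L_1|+2$ and $t_m=|L_m|+2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:nonstandard}, there are $o(n^{m-1})$ non-standard induced $k$-cycles. The number of standard ones is at most
\[
(s_1+t_1)(s_m+t_m)s_2\cdots s_{m-1}\le\Big(\frac{n-m-1-|T|+t_1+t_m}{m}\Big)^m.
\]
Comparing this with \eqref{eq:h} gives
\begin{equation}\label{eq:shared}
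|T|+2\le t_1+t_m\le|T_1|+|T_m|=|T|+|T_1\cap T_m|.
\end{equation}
A vertex of $T_1\cap T_m$ is adjacent to neither $v_1$ nor $v_{m-1}$, so it is adjacent to $v_0$ and $v_m$. Apply Lemma \ref{lem:side} with $\alpha=v_0v_m$, and with $K$ consisting of $v_1$ and its neighbours in $F_1$. It shows that each side of $\Gamma$ has at most one such vertex. Hence there is exactly one on each side, and equality holds throughout \eqref{eq:shared}. In particular, $F_1$ and $F_m$ are trees, and $t_1,t_m$ are as stated.

Let $\tilde y\in T_1$ be adjacent to $v_m$, and suppose that it is on the side of $y$. Let $\tilde x$ be a neighbour of $\tilde y$ in $F_1$, and let $x$ be a neighbour of $y$ in $F_m$. The paths $v_1\tilde x\tilde yv_m$ and $v_0yxv_{m-1}$ run on the same side of $\Gamma$ and their ends alternate, so they meet. Since $x\notin V(F_1)$ and $y$ is not adjacent to $v_1$, we get $\tilde y=y$.

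Thus one part of the tree $F_1$ is $\{v_0,y,y'\}$. The vertices $y$ and $y'$ have no common neighbour in $F_1$, since they lie on opposite sides of $\Gamma$. So each has exactly one common neighbour with $v_0$ in $F_1$, that is, exactly one neighbour in $S_1$. The description of $L_1$ also follows, and $F_m$ is symmetric.
\end{proof}

\section{Completing the proof of Proposition \ref{prop:main}}\label{sec:finish}

Put $\ell=|L_1|+|L_m|$ if $k$ is odd, and $\ell=0$ if $k$ is even.

\begin{lemma}\label{lem:last}
At most $(2+o(1))\ell N^{m-2}$ non-standard induced $k$-cycles have $m-2$ deep vertices.
\end{lemma}

\begin{proof}
Let $C$ be such a cycle. If it contained $v_1,\dots,v_m$, these vertices would cut it into $m$ paths, at least $m-1$ of them of length $2$. All common neighbours of two of these hubs lie in the sets $S_i$, so $C$ would be standard. Likewise, $C$ does not contain all of $v_0,\dots,v_{m-1}$. On the other hand, it contains both hubs of each of its deep vertices. Up to symmetry, this leaves three cases, of which the last two occur only for odd $k$.

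\medskip
\noindent\emph{Case 1: $C$ misses exactly one hub $v_i$, where $1\le i<m$ if $k$ is odd.} Then $C$ contains a path $v_{i-1}abcv_{i+1}$, with indices modulo $m$ for even $k$. The vertex $b$ is adjacent to no hub other than $v_i$. So $k$ is odd and, by symmetry, $i=1$ and $b\in L_1$. It follows that $a\in S_1$, and that either $c\in S_2$, or $m=3$ and $c\in L_3$.

By \eqref{eq:oneside}, $b$ has at most one neighbour in each of $S_1$ and $S_2$. If $m=3$, it also has at most one neighbour in $L_3$. Indeed, say that $b$ is on the side of $y$. Its neighbours in $L_3$, and the neighbour of $y$ in $S_3$, are common neighbours of $y$ and $v_2$. All of them are adjacent to the connected set $S_1\cup\{b,v_0,v_1,v_3\}$, so Lemma \ref{lem:two} applies. Hence there are at most $2\ell$ possible paths, and each lies on at most $(1+o(1))N^{m-2}$ of the cycles in question.

\medskip
\noindent\emph{Case 2: $C$ misses $v_0$ and $v_1$.} Then $C$ contains a path $v_mabcdv_2$ with $a\in\{y,y'\}$ and $c\in S_1\cup L_1$. The path $abcd$ lies on one side of $\Gamma$. If $c\in L_1$, then $ac$ is a chord by Lemma~\ref{lem:yy}. If $c\in S_1$, then $c$ has the neighbour $d\in K_1$. By \eqref{eq:oneside}, it is the neighbour of $a$ in $S_1$, and again $ac$ is a chord.

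\medskip
\noindent\emph{Case 3: $C$ misses $v_0$ and $v_m$.} Then $C$ contains a path $v_1abcdv_{m-1}$ with $\{b,c\}=\{y,y'\}$. This is impossible, since $\Gamma$ separates $y$ from $y'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
First let $k$ be odd. Every edge of $F_1-v_0$ contains $y$ or $y'$, so one vertex of $S_m$ is excluded from the standard cycles that this edge completes. The symmetric statement holds for $F_m-v_m$. Hence the number of standard cycles is at most
\[
\big((s_1+t_1)(s_m+t_m)-t_1t_m-t_1-t_m\big)s_2\cdots s_{m-1}.
\]
By Lemma \ref{lem:yy}, we have $t_1+t_m+\sum_is_i=n-m+1$ and $t_1t_m+t_1+t_m\ge8+3\ell$. So this number is at most $h_k(n)-(3-o(1))\ell N^{m-2}$. Lemmas \ref{lem:nonstandard} and \ref{lem:last} now give
\[
h_k(n)\le I(G)\le h_k(n)-(1-o(1))\ell N^{m-2}+O\big((\ell+1)^2n^{m-3}\big).
\]
As $\ell=o(n)$, this forces $\ell=0$.

For either parity, $G$ now contains $H=H_k(s_1,\dots,s_m)$ as a spanning subgraph. Every standard cycle of $G$ is an induced $k$-cycle of $H$. By Lemmas \ref{lem:nonstandard} and \ref{lem:last}, $G$ has only $O(n^{m-3})$ other induced $k$-cycles.

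Suppose that some edge of $G$ is neither in $H$ nor inside a set $S_i$. Then it joins two different sets $S_i$ and $S_j$, or it joins $y$ or $y'$ to a set $S_i$ with $1<i<m$. In both cases it is a chord of $\Omega(n^{m-2})$ induced $k$-cycles of $H$. This gives $I(G)<I(H)$, a contradiction.

Finally, an induced $k$-cycle using an edge inside $S_i$ contains neither $v_{i-1}$ nor $v_i$. It would have to enter and leave $S_i$ at the first and last vertices, and so contain all of $S_i$. This is impossible, since $s_i>k$.
\end{proof}

\section{Concluding remarks}

Together with \cite{G,HS,S45}, Theorem \ref{thm:main} determines $f_I(n,C_k)$ for every $k\ge3$ and all sufficiently large $n$. In particular, for $m\ge3$,
\[
f_I(n,C_{2m+1})=\Big(\frac nm\Big)^m-(m-1)\Big(\frac nm\Big)^{m-1}+O(n^{m-2}).
\]
This confirms the asymptotic formula suggested at the end of \cite{G}. Among odd cycles of length at least five, the pentagon is thus the only one for which the blow-up has the wrong leading coefficient.

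We have not computed an explicit value of $n_0$. Already for $k=5$, the formula for large $n$ fails at $n=10$ \cite{S45}, and it would be interesting to know how the threshold grows with $k$. Savery \cite{S45} also asked for the corresponding maxima on other surfaces. Our proof uses planarity both in the weighted problem and in the exact count, and does not answer that question.

\end{document}
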